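\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{A short proof of the global asymptotic stability\\
of KdV--Burgers fronts in a narrow channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bronski, Clifton, and Hur showed that, in a weakly two-dimensional model of undular bores, a Korteweg--de Vries--Burgers front attracts perturbations of any size in $L^p$, $2<p<\infty$, if an associated Schr\"odinger operator has a single negative eigenvalue and the width of the channel is below an explicit threshold. We give a short, self-contained proof with the same spectral condition and the same threshold. The sign of a $2\times2$ determinant replaces the spectral theory of rank-one perturbations, and one consequence of the fundamental theorem of calculus handles all the nonlinear estimates. We also obtain convergence in $L^2$ with no localization of the data, and remove the loss in the known decay rates for $1<p<2$.
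\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the long-time behavior of the system
\begin{equation}\label{e:system}
\left\{\begin{aligned}
&u_t+uu_x+v_y=\Delta u+\nu u_{xxx},\\
&v_t+u_y=\Delta v
\end{aligned}\right.
\end{equation}
in the channel $\Omega=\R\times(-L,L)$, with the wall conditions
\begin{equation}\label{e:BC}
u_y=v=0\quad\text{on $y=\pm L$}.
\end{equation}
The unknowns are a surface elevation $u$ and a cross-channel velocity $v$, and $\nu\in\R$ is the dispersion parameter. Bronski, Clifton, and Hur \cite{BCH} obtained \eqref{e:system} by adding viscosity to the second equation of a model for bores due to Rajopadhye \cite{Raj}.

When $v=0$ and $u$ does not depend on $y$, the system reduces to the Korteweg--de Vries--Burgers (KdVB) equation. It therefore has the steady solution $(\phi(x),0)$, where $\phi$ is the KdVB front:
\begin{equation}\label{e:front}
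\tfrac12(\phi^2-1)=\phi'+\nu\phi'',\qquad \phi(\pm\infty)=\mp1.
\end{equation}
Bona and Schonbek \cite{BS} proved that the front exists and that it oscillates exactly when $|\nu|>1/4$. The end states are hyperbolic rest points of \eqref{e:front}, so that
\begin{equation}\label{e:tails}
|\phi'(x)|\leq Ce^{-\alpha|x|}\quad\text{for some $\alpha>0$},\qquad \int_\R\phi'\,dx=-2.
\end{equation}
Our estimates use no finer information about the profile.

In one dimension, Pego \cite{Pego} proved that monotone fronts are stable under small perturbations. For large perturbations one lets the front move and shows that its $L^2$ distance to the solution decreases. Kang and Vasseur \cite{KV} did this for viscous conservation laws. Barker, Bronski, Hur, and Yang \cite{BBHY} did it for the KdVB equation under the spectral condition \eqref{e:spectral} below, which they verified for $|\nu|\leq1/4$ and, with computer assistance, for $0.2533\leq|\nu|\leq3.9$. Stanislavova and Stefanov \cite{SS} added decay rates for localized data. Chen, Eun, Kang, and Shen \cite{CEKS1,CEKS2} derived the contraction for $|\nu|$ up to $1/2$ from pointwise bounds on the profile.

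In several dimensions, large perturbations of planar fronts were treated by Kang and Oh \cite{KO} for the Burgers equation, and by Chen, Ravichandar, and Shen \cite{CRS} for dissipative Kadomtsev--Petviashvili and Zakharov--Kuznetsov equations. For \eqref{e:system}--\eqref{e:BC}, the main theorem of \cite{BCH} states that the front attracts perturbations of any size in $L^p$, $p\in(2,\infty)$, if the spectral condition holds and $L$ is below an explicit $L_{\max}$. We know of no other proof of that theorem.

Section \ref{s:stab} gives a shorter proof, which quotes no result from \cite{BCH} or \cite{BBHY}. Section \ref{s:decay} is a supplement that is not needed for it. There we recover and sharpen the second theorem of \cite{BCH}, on the range $p\in(1,2]$.

\paragraph{Simplifying the energy method.}
We keep the modulation of the front and the three-step plan of \cite{BBHY,BCH}: the dissipation is integrable in time, it tends to zero, and it controls the $L^p$ norms. In each step the main technical ingredient can be removed.

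The first step of \cite{BCH} rests on a proposition of \cite[Section 2]{BBHY}, by which a rank-one perturbation of the Schr\"odinger operator is positive semi-definite. Its proof uses the Hellmann--Feynman formula, a Herglotz function, and the zero-energy limit of the resolvent, which is computed from Jost solutions assuming that there is no resonance. We take from \cite{BBHY} the observation that the operator maps the constant $1$ to the potential. We insert it in the reverse Cauchy--Schwarz inequality for forms with one negative direction, a classical fact of linear algebra (see, for instance, \cite{SvH}). Positivity follows in a few lines, with the best constant and with no condition on resonances.

For the other two steps, \cite{BCH} builds a Gagliardo--Nirenberg inequality on the strip by extending functions across a layer of width proportional to $R$. It contains an error term without derivatives, which forces a double limit in $R$ and $t$. We use instead the product argument of Gagliardo, Nirenberg, and Ladyzhenskaya \cite{Gag,Nir,Lad}, directly on the strip. Because the strip is infinite in $x$, the whole bound carries an $x$-derivative as a factor, and no such error term appears. Inequalities of this family are standard for related equations on strips; see \cite{Fam,Lar}.

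Lastly, the second step of \cite{BCH} expands the $H^1$ energy identity term by term and then bounds the excursions of the dissipation. We treat all lower-order terms as a single $L^2$ forcing, as is customary for the two-dimensional Navier--Stokes equations. A monotone quantity then finishes the step, in the spirit of Barb\u{a}lat's lemma.

\section{Global stability in \texorpdfstring{$L^p$ for $p\in(2,\infty)$}{Lp for p>2}}\label{s:stab}

Integrals $\iint$ are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Given $\gamma>0$, the perturbation $w$ and the position $x_0$ of the front are defined, as in \cite{BCH}, by
\begin{equation}\label{e:shift}
u=\phi(x-x_0(t))+w,\qquad \dot x_0=-\gamma\iint\phi'(x-x_0(t))\,w.
\end{equation}

\begin{hyp}[Well-posedness]\label{h:1}
The pair $(u,v)$ solves \eqref{e:system}--\eqref{e:BC}, and $w(t),v(t)\in H^3(\Omega)$, locally uniformly in $t\in(0,\infty)$.
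\end{hyp}

This is the $H^3$ well-posedness assumed in \cite{BCH}, with the local uniformity in time made explicit. By the equations, $w_t$ and $v_t$ are then locally bounded in $L^2(\Omega)$. Hence
\[
E(t)=\|w\|^2+\|v\|^2\quad\text{and}\quad \zeta(t)=\|\nabla w\|^2+\|\nabla v\|^2
\]
are locally Lipschitz, and the energy identities below hold for almost every $t$.

\begin{theorem}[Global asymptotic stability {\cite[Theorem 2.1]{BCH}}]\label{t:main}
Let $\phi$ solve \eqref{e:front}, and suppose that, for some $\eps\in(0,1)$,
\begin{equation}\label{e:spectral}
-(1-\eps)\frac{d^2}{dx^2}+\frac12\phi'\quad\text{has exactly one negative eigenvalue $\lambda_{\min}$}.
\end{equation}
Let $L<L_{\max}:=\pi/(2\sqrt{|\lambda_{\min}|})$ and $\gamma\geq1/(8L)$. Then, under Hypothesis \ref{h:1},
\[
\lim_{t\to\infty}\big(\|w(t)\|_{L^p}+\|v(t)\|_{L^p}\big)=0\quad\text{for every $p\in(2,\infty)$}.
\]
\end{theorem}

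\begin{remark*}
One may also compute $L_{\max}$ from the eigenvalue at $\eps=0$, as is done in the introduction and in Theorem 3.1 of \cite{BCH}. Indeed, \eqref{e:spectral} persists as $\eps$ decreases, $\lambda_{\min}$ is continuous in $\eps$, and the inequality $L<L_{\max}$ is strict.
\end{remark*}

The three steps of the proof establish the following:
\begin{itemize}
\item Step 1: $E'\leq-2\kappa\zeta$ for some $\kappa>0$.
\item Step 2: $\zeta(t)\to0$.
\item Step 3: $w(t),v(t)\to0$ in $L^4,L^6,\dots$, and so in every $L^p$ with $p\in(2,\infty)$.
\end{itemize}
We need two elementary inequalities. The first concerns the form of the operator in \eqref{e:spectral},
\[
q(f,g)=\int_\R\Big((1-\eps)f'g'+\frac12\phi'fg\Big)dx,\qquad q(f)=q(f,f).
\]

\begin{proposition}[A lower bound for the form]\label{p:form}
If \eqref{e:spectral} holds, then
\[
q(f)\geq-\frac14\Big(\int_\R\phi'f\,dx\Big)^2\quad\text{for all $f\in H^1(\R)$}.
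\]
\end{proposition}

\begin{proof}
The essential spectrum is $[0,\infty)$, so by \eqref{e:spectral} the form is nonnegative on the orthogonal complement of the ground state. It is thus negative definite on no two-dimensional subspace. Consequently, whenever $q(g)<0$,
\[
q(g)q(f)-q(g,f)^2\leq0.
\]
Take $g=e^{-|x|/n}$ and let $n\to\infty$. Since $\int (g')^2=1/n$, dominated convergence and \eqref{e:tails} give $q(g)\to-1$ and $q(g,f)\to\frac12\int\phi'f$.
\end{proof}

\begin{proposition}[A product inequality for strips]\label{p:product}
For $a,b\in W^{1,1}(\Omega)$,
\[
\iint|ab|\leq\Big(\iint|a_x|\Big)\iint\Big(\frac{|b|}{2L}+|b_y|\Big).
\]
\end{proposition}

\begin{proof}
By the fundamental theorem of calculus, for almost every $(x,y)$,
\[
|a(x,y)|\leq\int_\R|a_x(s,y)|\,ds,\qquad
|b(x,y)|\leq\int_{-L}^L\Big(\frac{|b(x,s)|}{2L}+|b_y(x,s)|\Big)ds.
\]
The first bound depends only on $y$ and the second only on $x$. Multiply them and integrate.
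\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
From now on $\phi$ and $\phi'$ are evaluated at $x-x_0(t)$, which affects neither \eqref{e:spectral} nor Proposition \ref{p:form}. We have $w_y=v=0$ on the walls, and
\begin{equation}\label{e:pert}
w_t=\Delta w+\nu w_{xxx}+F,\qquad v_t=\Delta v-w_y,
\end{equation}
where $F=\dot x_0\phi'-(\phi w)_x-v_y-ww_x$.

\medskip\noindent\textbf{Step 1:}
Multiply \eqref{e:pert} by $(w,v)$ and integrate. The terms $ww_{xxx}$, $w^2w_x$, and $(wv)_y$ integrate to zero. With $m=\iint\phi'w$, this leaves
\begin{equation}\label{e:energy}
-\frac12E'=\eps\|w_x\|^2+\|w_y\|^2+\|\nabla v\|^2+\gamma m^2+\int_{-L}^Lq(w)\,dy.
\end{equation}
Let $\bar w$ be the average of $w$ in $y$, so that $\int\phi'\bar w\,dx=m/(2L)$. We apply Proposition \ref{p:form} to $\bar w$. To $w-\bar w$ we apply the bound $q(f)\geq\lambda_{\min}\int f^2$ and Wirtinger's inequality $\|w-\bar w\|\leq\frac{2L}{\pi}\|w_y\|$. The cross term has zero average in $y$, so
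\[
\int_{-L}^Lq(w)\,dy=2L\,q(\bar w)+\int_{-L}^Lq(w-\bar w)\,dy
\geq-\frac{m^2}{8L}-\frac{L^2}{L_{\max}^2}\|w_y\|^2.
\]
Since $\gamma\geq1/(8L)$, it follows from \eqref{e:energy} that
\begin{equation}\label{e:contraction}
E'\leq-2\kappa\zeta,\qquad \kappa=\min\big(\eps,\,1-L^2/L_{\max}^2\big)>0.
\end{equation}
In particular, $E$ is bounded and $\zeta$ is integrable on $[1,\infty)$. In the remaining steps $t\geq1$, and constants may depend on $E(1)$ but not on $t$.

\medskip\noindent\textbf{Step 2:}
Since $w_y=w_{xy}=0$ on the walls, integration by parts gives
\[
\iint w_{xxx}\Delta w=\iint\nabla w_{xx}\cdot\nabla w_x=0,\qquad \iint w_{xx}w_{yy}=\|w_{xy}\|^2\geq0.
\]
The latter implies $\|w_{xx}\|\leq\|\Delta w\|$. Multiplying \eqref{e:pert} by $-2(\Delta w,\Delta v)$ and using Young's inequality, we therefore obtain
\[
\zeta'+\|w_{xx}\|^2\leq\|F\|^2+\|w_y\|^2\leq C(1+\zeta)+2\|ww_x\|^2,
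\]
because $\phi$, $\phi'$, $\|\phi'\|$, $\|w\|$, and hence $\dot x_0$ are bounded. Proposition \ref{p:product} with $a=w_x^2$ and $b=w^2$ gives
\[
\|ww_x\|^2\leq C\|w_x\|\,\|w_{xx}\|\,\|w\|\big(\|w\|+\|w_y\|\big)\leq C(1+\zeta)\|w_{xx}\|.
\]
By Young's inequality again, $\zeta'\leq K(1+\zeta)^2$ for some constant $K$.

This says that $\eta=\zeta/(1+\zeta)$ satisfies $\eta'\leq K$. As $0\leq\eta\leq\zeta$, we find from \eqref{e:contraction} that
\[
(\kappa\eta^2+KE)'\leq2\kappa K(\eta-\zeta)\leq0.
\]
Both $\kappa\eta^2+KE$ and $E$ are nonnegative and non-increasing, so $\eta$ has a limit as $t\to\infty$. The limit is zero because $\eta$ is integrable. Hence $\zeta(t)\to0$.

\medskip\noindent\textbf{Step 3:}
Let $f$ be $w$ or $v$, and let $n\geq1$ be an integer. Since $f\in H^3(\Omega)\subset L^\infty(\Omega)$, Proposition \ref{p:product} applies to $a=b=f^{n+1}$. Together with the Cauchy--Schwarz inequality it yields
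\[
\iint f^{2n+2}\leq C_n\|f_x\|\big(\|f\|+\|f_y\|\big)\iint f^{2n}.
\]
By Steps 1 and 2, $\iint f^2$ is bounded and the factor in front of the last integral tends to zero. By induction, $f(t)\to0$ in $L^{2n+2}$ for every $n\geq1$. H\"older's inequality between $L^2$ and $L^{2n+2}$ covers all $p\in(2,\infty)$.
\end{proof}

\section{Convergence and decay rates in \texorpdfstring{$L^p$ for $p\in(1,2]$}{Lp for 1<p<=2}}\label{s:decay}

In this section $(w,v)$ attains initial data $(w_0,v_0)$ in $L^2(\Omega)$. After a translation, $x_0(0)=0$. We write $\jb{x}=(1+x^2)^{1/2}$.

\begin{hyp}[Localized data]\label{h:2}
$\displaystyle\iint\jb{x}(w_0^2+v_0^2)<\infty$.
\end{hyp}

\begin{theorem}[Convergence in $L^2$ and algebraic decay]\label{t:decay}
Under the assumptions of Theorem \ref{t:main},
\begin{equation}\label{e:tail}
E(t)\leq C\iint\min\Big(1,\frac{\jb{x}}{t}\Big)(w_0^2+v_0^2)\quad\text{for $t>0$},
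\end{equation}
where $C$ depends on the data only through $E(0)$. In particular, $E(t)\to0$. If Hypothesis \ref{h:2} also holds, then
\begin{equation}\label{e:rates}
\|w(t)\|_{L^p}+\|v(t)\|_{L^p}\leq C_p\,t^{-(1-1/p)}\quad\text{for $t>0$ and $p\in(1,2]$},
\end{equation}
where $C_p$ depends in addition on the integral in that hypothesis.
\end{theorem}

\begin{remark*}
Theorem 3.1 of \cite{BCH} assumes Hypothesis \ref{h:2} throughout. It gives \eqref{e:rates} for $p=2$, and for $p<2$ with an arbitrarily small loss in the exponent.
\end{remark*}

The mechanism is that of \cite{SS}, also used in \cite{BCH}: transport toward the front lowers the energy weighted by $|x|$. We use a smooth, bounded version of this weight. Smoothness avoids the averaging over the position of the corner in those papers, and boundedness admits all $L^2$ data.

\begin{proof}
Fix $T\geq T_0:=\max(1,2/\alpha)$, with $\alpha$ as in \eqref{e:tails}. No constant below depends on $T$. With $\xi=x-x_0(t)$, define
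\[
\theta(\xi)=e^{-\jb{\xi}/T},\qquad\rho(\xi)=T(1-\theta(\xi)).
\]
Then $0\leq\rho\leq\min(T,\jb{\xi})$, $\rho'=\theta\xi/\jb{\xi}$, and $|\rho'|,|\rho''|\leq\theta$. By \eqref{e:front} and \eqref{e:tails},
\begin{equation}\label{e:local}
|\phi'|+|\rho\phi'|+|\rho'\phi+\theta|\leq C\theta\jb{\xi}^{-2}.
\end{equation}
Let
\[
M=\iint\rho(w^2+v^2),\qquad N=\iint\theta(w^2+v^2),\qquad B=\sqrt{N\zeta}+\zeta+\frac NT.
\]
Note that $E=N+M/T$ and $N\leq E(0)$. Multiply \eqref{e:pert} by $2\rho(w,v)$, integrate by parts, and discard the term $-2\iint\rho(|\nabla w|^2+|\nabla v|^2)$. The result is
\begin{equation}\label{e:weighted}
\begin{aligned}
M'\leq{}&\iint(\rho'\phi-\rho\phi')w^2+\frac23\iint\rho'w^3
+\dot x_0\iint\big(2\rho\phi'w-\rho'(w^2+v^2)\big)\\
&+\iint\big(3\nu\rho'w_x^2+2\nu\rho''ww_x-2\rho'(ww_x+vv_x)\big).
\end{aligned}
\end{equation}

The function $a=\theta w^2$ satisfies $\iint|a_x|\leq N/T+2\sqrt{N\zeta}$. Proposition \ref{p:product} with $b=\jb{\xi}^{-2}+w^2$ therefore gives
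\begin{equation}\label{e:errors}
\iint\theta\jb{\xi}^{-2}w^2+\iint\theta w^4\leq C\Big(\frac NT+\sqrt{N\zeta}\Big)\big(1+\sqrt\zeta\big)\leq CB.
\end{equation}
We now bound the four terms of \eqref{e:weighted} in order. The first is at most $-N+CB$, by \eqref{e:local}, \eqref{e:errors}, and the Poincar\'e inequality $\|v\|^2\leq C\zeta$. The second is at most $C\sqrt{NB}$, by the Cauchy--Schwarz inequality and \eqref{e:errors}. The third is at most $C(B+\sqrt{NB})$, because $N$ is bounded and
\[
|\dot x_0|+\Big|\iint\rho\phi'w\Big|\leq C\iint\theta\jb{\xi}^{-2}|w|\leq C\sqrt B.
\]
The fourth is at most $CB$. Using Young's inequality on $\sqrt{NB}$ and then on $\sqrt{N\zeta}$, we arrive at
\[
M'+\frac12N\leq C\Big(\zeta+\frac{E(0)}T\Big).
\]
By \eqref{e:contraction}, the right side has integral at most $CE(0)$ over $(0,T)$. Thus
\begin{equation}\label{e:integrated}
\sup_{0\leq t\leq T}M+\int_0^TN\,dt\leq C\big(M(0)+E(0)\big)\leq C\iint\min(T,\jb{x})(w_0^2+v_0^2).
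\end{equation}
Since $E=N+M/T$ is non-increasing, the left side is at least $\int_0^TE\,dt\geq TE(T)$. This proves \eqref{e:tail} for $t\geq T_0$, and for $t<T_0$ it follows from $E(t)\leq E(0)$. Dominated convergence gives $E(t)\to0$.

Now assume Hypothesis \ref{h:2}. Then \eqref{e:tail} gives $E(t)\leq C/t$, which is \eqref{e:rates} for $p=2$. Letting $T\to\infty$ in \eqref{e:integrated} and using Fatou's lemma, we also get $\iint\jb{\xi}(w^2+v^2)\leq C$ for all $t$. For $p\in(1,2)$, define $r>2$ by $1/r=1/p-1/2$. If $f$ is $w$ or $v$, H\"older's inequality on $\{|\xi|\leq t\}$ and on its complement gives
\[
\|f\|_{L^p}\leq(4Lt)^{1/r}\|f\|+\Big(\iint_{|\xi|>t}|\xi|^{-r/2}\Big)^{1/r}\big\||\xi|^{1/2}f\big\|
\leq C_p\,t^{1/r-1/2}.
\]
This is \eqref{e:rates}.
\end{proof}

\section{Concluding remarks}

The constant $1/4$ in Proposition \ref{p:form} is optimal, as the functions $e^{-|x|/n}$ show. The same functions make the right side of \eqref{e:energy} negative when $\gamma<1/(8L)$. Theorem \ref{t:main} thus covers every $\gamma$ for which that quadratic form is nonnegative, and in particular the choice made in \cite{BCH}.

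As in \cite{BCH}, well-posedness and the spectral condition are hypotheses, and the case $L\geq L_{\max}$ is not treated. The spectral condition and the bound on $L$ enter only through \eqref{e:contraction}. Any other proof of that inequality for the modulation \eqref{e:shift} would give the conclusions of both theorems.

\end{document}
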